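\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{{\bar z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hill's equation and the fundamental theorem]{Hill's equation and the
fundamental theorem of conformal surface theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of surface theory rests on theorems of Bonnet type, which replace a
surface by a few invariants subject to integrability equations. In M\"obius
geometry a particularly economical version is due to Burstall, Pedit and
Pinkall \cite{BPP02}. A conformal immersion $f:M\to S^3$ of a Riemann surface
has, in each holomorphic coordinate $z$, a preferred lift $\psi$ to the light
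cone. With $N$ a unit normal, this lift obeys the Hill equation
\[
\psi_{zz}+\tfrac c2\psi=\kappa N\,.
\]
Their fundamental theorem \cite[Theorem 3.1]{BPP02} says that the
\emph{Schwarzian} $c$ and the \emph{Hopf differential} $\kappa$ determine $f$
up to a M\"obius transformation, and that they can be prescribed subject only
to the Gauss and Codazzi equations
\begin{gather}
\tfrac12c_\zb=3\kappa\bar\kappa_z+\bar\kappa\kappa_z\,,\label{eq:Gauss}\\
\Im(\kappa_{\zb\zb}+\tfrac{\bar c}2\kappa)=0\,.\label{eq:Codazzi}
\end{gather}
The purpose of this note is to give a simpler proof of that theorem.

The original proof introduces a second null vector $\hat\psi$, determines the
derivatives of the frame $(\psi,\psi_z,\psi_\zb,\hat\psi,N)$, and evaluates
three vector valued compatibility conditions. Each of \eqref{eq:Gauss} and
\eqref{eq:Codazzi} occurs in two of these, and one has to check that nothing
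else does. Burstall and Calderbank \cite{BC10} prove a much more general
theorem, for submanifolds of any dimension, and remove such redundancies by
Lie algebra homology and Bernstein--Gelfand--Gelfand operators. The versions
in \cite{Wan92,QWZ16} use other invariants and exclude umbilics, while later
accounts such as \cite{FI05,BKW24} take the equations from \cite{BPP02}.

We also integrate a frame, but the two equations get separate tasks. We keep
$\psi_{z\zb}$ as a frame vector and \emph{define} its $z$-derivative by
differentiating Hill's equation. For arbitrary $c$ and $\kappa$ this gives a
connection whose curvature kills $\psi$, $\psi_z$ and $\psi_\zb$ by
construction. The Gauss equation says precisely that the connection preserves
a Lorentz metric. The Codazzi equation says, in one line, that the curvature
also kills $N$. A skew endomorphism which vanishes on a hyperplane is zero, so
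the connection is flat. Thus each equation is computed once, the first
computation also supplies the metric, and the longest compatibility condition,
that of the last frame vector, is never evaluated. Umbilics play no role, and
the argument works in every codimension.

The invariants, and the description of surfaces in
Section~\ref{sec:surfaces}, are those of \cite{BPP02}; we derive what we need.
Building a connection by differentiating a second order equation is the
standard construction of the tractor connection \cite{BEG94}. The closest
precedent for our use of it is due to Randall \cite{Ran13}, who found that for
the homogeneous Hill equation the resulting connection differs from the metric
one by a Cotton--York term. This is essentially the case $\kappa=0$ of our
identity \eqref{eq:G_z}.

In the last section we turn to the theorem of \cite{BPP02} with the longest
proof, the local classification of isothermic Willmore surfaces in $S^n$
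\cite[Theorem 3.4]{BPP02}. The original argument solves the case of constant
$|\kappa|$ separately and treats the rest by a reduction of codimension
followed by a change of coordinate. We show instead that the Wronskian
$\kappa\wedge\kappa_\zb$ is an affine function of $z$, which gives both the
codimension and the symmetry. We also identify the equation ``of Painlev\'e
type'' in that theorem as a case of Painlev\'e III.

\section{Conformally immersed surfaces and Hill's equation}\label{sec:surfaces}

\subsection{The invariants}\label{subsec:invariants}
We regard $S^3$ as the set of rays in the forward light cone $\mathcal L_+$ of
an oriented Minkowski space $\R^{4,1}$. The orientation preserving M\"obius
transformations then form the identity component ${\bf SO}_+(4,1)$ of the
Lorentz group. Inner products are extended complex bilinearly and
$|a|^2=\ip a{\bar a}$. All data are smooth, $M$ is connected, and
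$\bar\kappa_z$ means $(\bar\kappa)_z$.

Let $f:M\to S^3$ be a conformal immersion and $z=x+iy$ a holomorphic
coordinate. Scaling a lift of $f$ to $\mathcal L_+$ by $\lambda$ scales its
induced metric by $\lambda^2$, so exactly one lift $\psi$ induces $|dz|^2$.
Put $e=\psi_z$ and $\eta=\psi_{z\zb}$. The normalization and its derivatives
give
\begin{equation}\label{eq:Gram}
\ip\psi\psi=\ip\psi e=\ip ee=\ip\eta e=0\,,\qquad
\ip e{\bar e}=-\ip\eta\psi=\tfrac12\,.
\end{equation}
Hence $\psi,\psi_x,\psi_y,\eta$ span a bundle $V$ of signature $(3,1)$. Let
$N$ be the unit section of $V^\perp$ for which
\[
F=(\psi,\psi_x,\psi_y,\eta,N)
\]
is positively oriented. Differentiating \eqref{eq:Gram} shows that $\psi_{zz}$
is orthogonal to $\psi$, $e$ and $\bar e$. It is therefore a combination of
$\psi$ and $N$,
\begin{equation}\label{eq:Hill}
\psi_{zz}+\tfrac c2\psi=\kappa N\,,
\end{equation}
and this defines $c$ and $\kappa$. For $T\in{\bf SO}_+(4,1)$ the immersion
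$Tf$ has frame $TF$, and so has the same invariants.

Let $\zeta$ be another coordinate and choose locally $\mu=\zeta_z^{-1/2}$.
Then $\partial_\zeta=\mu^2\partial_z$ and the classical Schwarzian is
$S_z(\zeta)=-2\mu_{zz}/\mu$, so that
\[
(\psi/\mu)_{\zeta\zeta}=\mu^2(\mu\psi_z-\mu_z\psi)_z
=\mu^3\bigl(\psi_{zz}+\tfrac12S_z(\zeta)\psi\bigr)\,.
\]
The new lift is $\psi/(\mu\bar\mu)$. The frame of $V$ changes by a block
triangular matrix of positive determinant, so $N$ is unchanged. Since
$\bar\mu_\zeta=0$, we read off the new invariants:
\begin{equation}\label{eq:change}
\tilde\kappa\,\frac{d\zeta^2}{|d\zeta|}=\kappa\,\frac{dz^2}{|dz|}\,,\qquad
\tilde c\,d\zeta^2=(c-S_z(\zeta))\,dz^2\,.
\end{equation}

\subsection{The frame equations}\label{subsec:frame}
One inner product is still missing. Differentiating $\ip\eta e=0$ by $\zb$ and
$\ip{\psi_{\zb\zb}}e=0$ by $z$, we find
\begin{equation}\label{eq:eta}
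\ip\eta\eta=-\ip{\psi_{z\zb\zb}}e=\ip{\psi_{\zb\zb}}{\psi_{zz}}=|\kappa|^2\,.
\end{equation}
Next, $\eta_z=(\kappa N-\frac c2\psi)_\zb$ has $N$-component $\kappa_\zb$. The
products of $N_z$ with $\psi,e,\bar e,\eta,N$ are therefore
$0,-\kappa,0,-\kappa_\zb,0$, and these determine $N_z$. Altogether
\begin{equation}\label{eq:frame}
\begin{gathered}
\psi_z=e\,,\qquad \bar e_z=\eta\,,\qquad e_z=\kappa N-\tfrac c2\psi\,,\\
N_z=2(\kappa_\zb\psi-\kappa\bar e)\,,\qquad
\eta_z=(\kappa N-\tfrac c2\psi)_\zb\,.
\end{gathered}
\end{equation}
As $\psi$, $\eta$ and $N$ are real, conjugation gives the $\zb$-derivatives.
We deliberately leave the last equation unexpanded.

\section{The integrability equations and the fundamental theorem}

Now let $c$ and $\kappa$ be \emph{arbitrary} complex functions on a disc
$U\subset\C$. Let $E$ be the trivial real bundle of rank $5$ over $U$, with a
frame which we name $(\psi,e_1,e_2,\eta,N)$, and put $e=\frac12(e_1-ie_2)$.
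Equations \eqref{eq:frame} and their conjugates define a real connection on
$E$, whose covariant derivatives we write as subscripts. There is no
circularity: the right side of the last equation involves only the derivatives
$\psi_\zb=\bar e$ and $N_\zb=2(\bar\kappa_z\psi-\bar\kappa e)$, which the
other equations provide.

Give $E$ the metric \eqref{eq:Gram}, \eqref{eq:eta}, with $N$ a unit vector
orthogonal to the rest of the frame. If $\nu=\eta+|\kappa|^2\psi$, then
$N,e_1,e_2,\psi-\nu,\psi+\nu$ is orthonormal, with only the last vector
timelike. So the signature is $(4,1)$, and the dual metric, a section of the
symmetric square of $E$, is
\begin{equation}\label{eq:G}
G=N^2+4(e\bar e-\psi\eta-|\kappa|^2\psi^2)\,.
\end{equation}
Here and below, products of sections are symmetric products, so that one
calculates with them as with polynomials.

\subsection{The Gauss equation and the metric}
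We differentiate \eqref{eq:G} using \eqref{eq:frame}. The two terms $e\eta$
cancel and we are left with
\begin{equation}\label{eq:G_z}
\begin{split}
\tfrac14G_z&=N(\kappa_\zb\psi-\kappa\bar e)+(\kappa N-\tfrac c2\psi)\bar e
-\psi(\kappa N-\tfrac c2\psi)_\zb-(|\kappa|^2\psi^2)_z\\
&=\tfrac12c_\zb\psi^2-\kappa\psi N_\zb-(|\kappa|^2\psi^2)_z\\
&=(\tfrac12c_\zb-3\kappa\bar\kappa_z-\bar\kappa\kappa_z)\,\psi^2\,.
\end{split}
\end{equation}
Since $G$ is real, \emph{the connection is metric if and only if the Gauss
equation holds.}

\subsection{The Codazzi equation and the curvature}
Let $R(s)=(s_z)_\zb-(s_\zb)_z$ be the curvature, a purely imaginary
endomorphism of $E\otimes\C$. By the definition of the connection,
\[
R(\psi)=\eta-\eta=0\,,\qquad R(e)=(\kappa N-\tfrac c2\psi)_\zb-\eta_z=0\,,
\]
and hence $R(\bar e)=0$. Moreover $R(N)$ is $2i$ times the imaginary part of
\begin{equation}\label{eq:N_zz}
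(N_z)_\zb=2(\kappa_{\zb\zb}\psi-\kappa\bar e_\zb)
=2(\kappa_{\zb\zb}+\tfrac{\bar c}2\kappa)\psi-2|\kappa|^2N\,.
\end{equation}
So \emph{$R(N)=0$ if and only if the Codazzi equation holds.}

Suppose that both equations hold. Curvature acts on symmetric products as a
derivation and annihilates parallel sections. From \eqref{eq:G} we get
\[
0=R(G)=-4\psi\,R(\eta)\,.
\]
Thus $R(\eta)=0$ too, and \emph{the connection is flat.}

\subsection{The fundamental theorem}
No further calculation is needed.

\begin{theorem}\label{thm:fundamental}
Let $M$ be a connected Riemann surface.
\begin{enumerate}
\item The invariants of a conformal immersion $M\to S^3$ satisfy
\eqref{eq:Gauss} and \eqref{eq:Codazzi}.
\item If conformal immersions $f_1,f_2:M\to S^3$ have the same invariants,
then $f_2=Tf_1$ for exactly one $T\in{\bf SO}_+(4,1)$.
\item Suppose that each holomorphic chart carries functions $c$ and $\kappa$
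which solve \eqref{eq:Gauss} and \eqref{eq:Codazzi} and are related on
overlaps by \eqref{eq:change}. Then they are the invariants of a conformal
immersion with M\"obius holonomy, that is, of a conformal immersion
$f:\tilde M\to S^3$ of the universal cover which is equivariant for a
homomorphism $\pi_1(M)\to{\bf SO}_+(4,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The frame $F$ identifies $E$ with $U\times\R^{4,1}$, carrying the trivial
connection and the Minkowski metric. So $G_z=0$ and $R(N)=0$.

(2) On a coordinate disc the invertible matrices $F_1$ and $F_2$ solve the
same linear system \eqref{eq:frame}, of the form $dF=F\omega$. Hence
$T=F_2F_1^{-1}$ is constant. The two frames have the same inner products and
orientation, and $T\psi_1=\psi_2$, so $T\in{\bf SO}_+(4,1)$ and $Tf_1=f_2$.
Any element of ${\bf SO}_+(4,1)$ taking $f_1$ to $f_2$ near a point takes
$F_1$ to $F_2$ there, and so equals $T$. In particular overlapping discs give
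the same $T$, which therefore serves on all of $M$.

(3) Over a coordinate disc $U$ the connection on $E$ is metric and flat.
Choose an isometry of one fibre with $\R^{4,1}$ which sends $\psi$ into
$\mathcal L_+$ and the frame to a positive basis, and extend it by parallel
transport. Both properties persist by continuity. Sections of $E$ become maps
into $\R^{4,1}$, and covariant derivatives become ordinary ones. Now $\psi_z=e$
and \eqref{eq:Gram} say that $\psi:U\to\mathcal L_+$ is the normalized lift of
a conformal immersion $f_U$. Since $\psi_{z\zb}=\eta$, its normal is $N$, and
by the equation for $e_z$ its invariants are $c$ and $\kappa$. By
\eqref{eq:change} it has the prescribed invariants in every other chart as
well.

By (2), each germ of a solution at a point of $U$ is the germ of $Tf_U$ for
exactly one $T$. These germs therefore form a covering space of $M$, and
continuing one of them along paths gives a solution $f$ on $\tilde M$. For a
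deck transformation $\gamma$, (2) gives a unique $T_\gamma$ with
$f\circ\gamma=T_\gamma f$, and uniqueness makes $\gamma\mapsto T_\gamma$ a
homomorphism.
\end{proof}

\subsection{Higher codimension}\label{subsec:codim}
For a surface in $S^n$ the bundle $B=V^\perp$ has rank $n-2$ and carries a
metric connection $D$. The term $\kappa N$ in \eqref{eq:Hill} becomes a
section of $B\otimes\C$, which we call $\kappa$. Taking inner products as in
Section~\ref{subsec:frame}, we replace the equation for $N_z$ by
\begin{equation}\label{eq:xi}
\xi_z=D_z\xi+2(\ip\xi{D_\zb\kappa}\psi-\ip\xi\kappa\bar e)\,,\qquad
\xi\in\Gamma(B)\,.
\end{equation}
For arbitrary data $(B,D,\kappa,c)$ on a disc, we define $E$ with $B$ in place
of $\R N$. In $G$ we replace $N^2$ by the $D$-parallel tensor $\sum\xi_i^2$,
where the $\xi_i$ are an orthonormal frame of $B$. Then
$\frac14(\sum\xi_i^2)_z=\psi D_\zb\kappa-\bar e\kappa$, and the calculations
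\eqref{eq:G_z} and \eqref{eq:N_zz} give
\begin{align}
\tfrac14G_z&=\bigl(\tfrac12c_\zb-3\ip\kappa{D_z\bar\kappa}
-\ip{\bar\kappa}{D_z\kappa}\bigr)\psi^2\,,\label{eq:G_z_n}\\
(\xi_z)_\zb&=2\ip\xi{D_\zb D_\zb\kappa+\tfrac{\bar c}2\kappa}\psi
+D_\zb D_z\xi-2\ip\xi\kappa\bar\kappa\,,\label{eq:xi_zz}
\end{align}
the latter at any point where $D\xi=0$. The vanishing of \eqref{eq:G_z_n} is
the Gauss equation. The reality of \eqref{eq:xi_zz} for real $\xi$, which
means $R|_B=0$, amounts to the Codazzi and Ricci equations
\begin{equation}\label{eq:Ricci}
\Im(D_\zb D_\zb\kappa+\tfrac{\bar c}2\kappa)=0\,,\qquad
[D_\zb,D_z]\xi=2\ip\xi\kappa\bar\kappa-2\ip\xi{\bar\kappa}\kappa\,.
\end{equation}
Once more $0=R(G)=-4\psi R(\eta)$ gives flatness. So these three equations are
necessary and sufficient for the data to come from a conformal immersion of
the disc into $S^n$, which is unique up to M\"obius transformations.

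\section{Application to isothermic Willmore surfaces}

As in \cite{BPP02}, this discussion is local. A surface in $S^n$ is
\emph{isothermic} if $\kappa$ is real in suitable coordinates away from
umbilics. We fix such a coordinate on a disc $U$ where $\kappa$ has no zeros.
A surface is \emph{Willmore} if and only if its conformal Gauss map $V^\perp$
is harmonic \cite{Bry84,Eji88}. The tension field is the $V$-part of
\eqref{eq:xi_zz}, so the condition is
$D_\zb D_\zb\kappa+\frac{\bar c}2\kappa=0$.

For real $\kappa$ the connection $D$ is flat by \eqref{eq:Ricci}. Using a
parallel orthonormal frame, we view $\kappa$ from now on as a map
$U\to\R^{n-2}\setminus\{0\}$. The Willmore and Gauss equations become
\begin{equation}\label{eq:IW}
\kappa_{zz}+\tfrac c2\kappa=0\,,\qquad c_\zb=4g_z\,,\qquad\text{where }
g=|\kappa|^2\,.
\end{equation}
By \eqref{eq:xi}, a parallel normal field orthogonal to $\kappa$ is a constant
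vector, and it is orthogonal to $\psi$. So if $\kappa$ takes values in an
$m$-dimensional subspace, then $f$ takes values in an $(m+2)$-sphere.

\subsection{Thomsen's theorem}\label{subsec:Thomsen}
Let $m=1$. We may assume $n=3$ and, after a reflection, $\kappa>0$. Define a
real linear form $\ell$ on $\R^{4,1}$, depending on the point of $U$, by
\[
\ell:(\psi,e,\bar e,\eta,N)\mapsto
(\kappa,\kappa_z,\kappa_\zb,\kappa_{z\zb},0)\,.
\]
These five functions solve \eqref{eq:frame}. Indeed, the first two equations
are trivial, the third is the Willmore equation, the fourth reads
$0=2(\kappa_\zb\kappa-\kappa\kappa_\zb)$, and the fifth is the derivative of
the third. Hence $\ell$ is constant. The lift $\phi=\psi/\kappa$ lies in the
hyperplane section $\mathcal L_+\cap\{\ell=1\}$, which is a space form. Its
unit normal there is $N$, because $\ell(N)=0$. Since $\phi$ is conformal and
$\ip{\phi_{z\zb}}N=0$, it is minimal. This is Thomsen's theorem \cite{Tho23}.

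\subsection{The rank of the Hopf differential}
We claim that every solution of \eqref{eq:IW} satisfies
\begin{equation}\label{eq:rank}
\kappa_z\wedge\kappa_\zb=0\,.
\end{equation}
The first step is taken from \cite{BPP02}: the vector
\[
\kappa_{zz\zb\zb}=(\tfrac14|c|^2-2g_{z\zb})\kappa-4g_z\kappa_\zb
\]
is real, so $g_z\kappa_\zb=g_\zb\kappa_z$. Now suppose that $\kappa_z$ and
$\kappa_\zb$ are independent on some small disc. There $g$ is constant, so $c$
is holomorphic, and so is
$p=\ip{\kappa_z}{\kappa_z}=-\ip\kappa{\kappa_{zz}}=\frac12cg$. Therefore
\[
0=\tfrac12p_{\zb\zb}=|\kappa_{z\zb}|^2+\ip{\kappa_{\zb\zb z}}{\kappa_z}
=|\kappa_{z\zb}|^2-\tfrac12\bar cp\,,
\]
that is, $g|\kappa_{z\zb}|^2=|p|^2$. It follows that
\[
|\kappa_z|^2=-\ip\kappa{\kappa_{z\zb}}\le|p|\,.
\]
But $p$ is the Hermitian product of the independent vectors $\kappa_z$ and
$\kappa_\zb$, so $|p|<|\kappa_z|^2$ by Cauchy--Schwarz. This contradiction
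proves \eqref{eq:rank}.

\subsection{The Wronskian}
Put $W=\kappa\wedge\kappa_\zb$. For surfaces already known to lie in $S^4$,
this quantity and its holomorphicity appear in \cite{BPP02}. In any
codimension, \eqref{eq:IW} and \eqref{eq:rank} give
\[
W_\zb=0\,,\qquad W_z=\kappa\wedge\kappa_{z\zb}\,.
\]
Thus $W_z$ is holomorphic and real, hence constant:
\[
W=A_1z+A_0\,,\qquad A_1\text{ real}\,.
\]
If $W\equiv0$, then $\kappa$ has constant direction and
Section~\ref{subsec:Thomsen} applies. Otherwise one of the real bivectors
$A_1$, $\Re A_0$, $\Im A_0$ is non-zero. Each has zero wedge product with
$\kappa$, since $W$ and $W_z$ do. The vectors having zero wedge product with a
given non-zero bivector form a space of dimension at most $2$. So $\kappa$
takes values in a fixed plane $\R^2$, and $f$ lies in a $4$-sphere.

After a translation of $z$ we can now write
\[
\det(\kappa,\kappa_\zb)=jw\,,\qquad w=az+b\,,\qquad j\in\R\setminus\{0\}\,,
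\]
where either $a=0$, $|b|=1$ or $a=1$, $b=0$. The real function
\[
t=a|z|^2+\bar bz+b\zb
\]
has $t_\zb=w$, $t_{zz}=0$ and $|w|^2=at+|b|^2$. Contracting \eqref{eq:rank}
with $\det(\kappa,\cdot)$ gives $w\kappa_z=\bar w\kappa_\zb$, which says
$dt\wedge d\kappa=0$. Hence $\kappa=k(t)$ near any point where $w\ne0$. The
first equation of \eqref{eq:IW} becomes $\bar w^2k''+\frac c2k=0$. As $k$ is
real and non-zero, this forces $c=2\bar w^2q(t)$ with $q$ real. Then
$c_\zb=2\bar w(2aq+|w|^2q')$ and $g_z=\bar wg'$, so \eqref{eq:IW} is
equivalent to
\begin{equation}\label{eq:ODE}
k''+qk=0\,,\qquad (at+|b|^2)q'+2aq=2g'\,,\qquad g=|k|^2\,.
\end{equation}
For $a=0$ the second equation integrates to $q=2g+\gamma$ with $\gamma\in\R$.
Conversely, a solution of \eqref{eq:ODE} gives a solution of \eqref{eq:IW},
and so a surface in $S^4$ by Section~\ref{subsec:codim}. We have proved:

\begin{theorem}\label{thm:IW}
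Let $f:U\to S^n$, $n\ge3$, be a Willmore immersion of a disc whose Hopf
differential is real and nowhere zero. Then either $f$ is minimal in a
$3$-dimensional space form, or $f$ lies in a $4$-sphere and, after a
translation of $z$, is described locally by $\kappa=k(t)\in\R^2$ in one of two
ways:
\begin{enumerate}
\item $t=\bar bz+b\zb$ and $c=2\bar b^2(2|k|^2+\gamma)$, with constants
$|b|=1$ and $\gamma\in\R$, where
\[
k''+(2|k|^2+\gamma)k=0\,;
\]
\item $t=|z|^2$ and $c=2\zb^2q(t)$ for $z\neq0$, where $q$ is real and
\[
k''+qk=0\,,\qquad tq'+2q=2(|k|^2)'\,.
\]
\end{enumerate}
Conversely, every solution of either system locally defines an isothermic
Willmore surface in $S^4$.
\end{theorem}

In the first case $K=2k$ solves $K''+(\frac12|K|^2+\gamma)K=0$. This is the
equation for the curvature vector of an elastic curve in a $3$-dimensional
space form \cite{LS84}, written in a parallel normal frame. In the second case
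the substitution $s=\ln t$, $\rho=t^2q$ gives
\[
k_{ss}-k_s+\rho k=0\,,\qquad\rho_s=2|z|^2g_s\,,
\]
which is the radial system of \cite{BPP02}, with two derivative signs missing
from the arXiv text restored.

The radial system can be reduced further. Since $\frac12g''=|k'|^2-qg$, the
quantity
\[
I=t(|k'|^2+qg)-\tfrac12g'-g^2
\]
has derivative $g(tq'+2q-2g')=0$. Also $\det(k,k')=j$, so that
$g|k'|^2=\frac14g'^2+j^2$. Eliminating $q$ and $|k'|^2$ from $I$ yields
\[
g''=\frac{g'^2}g-\frac{g'}t-\frac{2g^2+2I}t+\frac{4j^2}g\,.
\]
Thus the Willmore density $|\kappa|^2$, as a function of $|z|^2$, solves the
third Painlev\'e equation with parameters $(-2,-2I,0,4j^2)$.

\begin{thebibliography}{BKW24}

\bibitem[BEG94]{BEG94}
T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, \emph{Thomas's structure bundle
for conformal, projective and related structures}, Rocky Mountain J. Math.
\textbf{24} (1994), 1191--1217.

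\bibitem[BKW24]{BKW24}
D.~Brander, S.~Kobayashi and P.~Wang, \emph{Gauss maps of M\"obius surfaces in
the $n$-dimensional sphere}, arXiv:2412.11133.

\bibitem[Bry84]{Bry84}
R.~L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential
Geom. \textbf{20} (1984), 23--53.

\bibitem[BC10]{BC10}
F.~E. Burstall and D.~M.~J. Calderbank, \emph{Conformal submanifold geometry
I--III}, arXiv:1006.5700.

\bibitem[BPP02]{BPP02}
F.~Burstall, F.~Pedit and U.~Pinkall, \emph{Schwarzian derivatives and flows
of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61; arXiv:math/0111169.

\bibitem[Eji88]{Eji88}
N.~Ejiri, \emph{Willmore surfaces with a duality in $S^N(1)$}, Proc. London
Math. Soc. (3) \textbf{57} (1988), 383--416.

\bibitem[FI05]{FI05}
A.~Fujioka and J.~Inoguchi, \emph{Deformations of surfaces preserving
conformal or similarity invariants}, arXiv:math/0512255.

\bibitem[LS84]{LS84}
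J.~Langer and D.~A. Singer, \emph{The total squared curvature of closed
curves}, J. Differential Geom. \textbf{20} (1984), 1--22.

\bibitem[QWZ16]{QWZ16}
J.~Qing, C.~Wang and J.~Zhong, \emph{Scalar invariants of surfaces in
conformal $3$-sphere via Minkowski spacetime}, arXiv:1602.08076.

\bibitem[Ran13]{Ran13}
M.~Randall, \emph{The conformal-to-Einstein equation on M\"obius surfaces},
arXiv:1310.5465.

\bibitem[Tho23]{Tho23}
G.~Thomsen, \emph{\"Uber konforme Geometrie I: Grundlagen der konformen
Fl\"achentheorie}, Abh. Math. Sem. Univ. Hamburg \textbf{3} (1923), 31--56.

\bibitem[Wan92]{Wan92}
C.~Wang, \emph{Surfaces in M\"obius geometry}, Nagoya Math. J. \textbf{125}
(1992), 53--72.

\end{thebibliography}

\end{document}
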